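\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cC{{\mathscr C}}
\def\cM{{\mathscr M}}
\def\dlog{\operatorname{dlog}}
\def\reg{{\mathrm{reg}}}
\def\ord{\operatorname{ord}}
\def\ve{\varepsilon}
\def\ii{\sqrt{-1}}
\def\ot{\otimes}

\begin{document}
\title[Hypergeometric regulators via a Barnes integral]
{Regulators of $K_2$ of Hypergeometric Fibrations via a Barnes Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In \cite{A}, Asakura computed the Beilinson regulator on $K_2$ for two families of curves,
\begin{itemize}
\item the Fermat type $(x^n-1)(y^m-1)=1-t$,
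\item the Gauss type $v^N=u^\alpha(1-u)^\beta(1-tu)^{N-\beta}$.
\end{itemize}
His answer is written with the functions
\[
H_{a,b}(s):=ab\,s\,{}_4F_3\left({a+1,b+1,1,1\atop 2,2,2};s\right)
=\sum_{k\geq1}\frac{(a)_k(b)_k}{k!^2}\frac{s^k}{k},
\]
\[
F_{a,b}(z):={}_3F_2\left({a,a,a\atop 1+a-b,a+1};z\right)
=\sum_{k\geq0}\frac{(a)_k^2}{(1+a-b)_k\,k!}\frac{a\,z^k}{a+k}.
\]
He first finds the derivative of the regulator in $t$, by means of extensions of
variations of mixed Hodge structure. The constants of integration then take three
separate arguments: an asymptotic computation at $t=1$, a monodromy argument at
$t=\infty$, and an identity of Zudilin obtained by degenerating a four-term relation
among ${}_3F_2(1)$'s.

The purpose of this paper is to prove the main theorems of \cite{A}
(Theorems 3.2, 3.4, 3.6 and 4.6 there) without differentiating the regulator, so that
no constant of integration arises. All the cycles concerned are built from one path, on
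which $x^n-1=r$ and $y^m-1=(1-t)/r$ with $0<r<\infty$. The regulator integral along this
path is a multiplicative convolution, and hence equals
\[
\frac1{2\pi\ii}\int B(w,a-w)B(w,b-w)\,(1-t)^{-w}\frac{dw}{w}
\]
on each eigenspace. The poles to the left of the contour give the ${}_4F_3$ formula,
constant term included, and the poles to the right give the two ${}_3F_2$ formulas.
The Gauss type is reduced to the Fermat type by a covering.
Apart from standard facts on the gamma function and on $K_2$ of fields and local rings,
we use only Beilinson's formula for the regulator of a symbol.

The results are Theorems \ref{thm1}, \ref{thm2}, \ref{thm3} in \S\ref{main-F} for the
Fermat type and Theorem \ref{thm4} in \S\ref{main-G} for the Gauss type.
We do not need the two hypergeometric parameters to be distinct, so
\cite[Conjecture 4.7]{A} is proved as well. Some signs and an index are misprinted in
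\cite{A}; see Remarks \ref{rem-F} and \ref{rem-G}. (All references to \cite{A} are to the
arXiv text.) We do not revisit the existence result \cite[Theorem 4.1]{A}, which the
formulas do not require, or the applications to elliptic curves.

We end with a word on related work. The ${}_4F_3$ formula was extended to higher
dimension in \cite{A-Ross}, through a study of the cohomology of the family and a
connection formula. Integrating a symbol along the translates of a single path is the
method of Ross \cite{Ross} and Otsubo \cite{Otsubo} for Fermat curves.
Golyshev and Kerr \cite{GK} use Hadamard products to evaluate regulator periods, and
Mellin--Barnes integrals to continue them analytically.
The covering in \S\ref{Gauss} appears, up to notation, in Asakura's work \cite{A-p} on
syntomic regulators. What we add is the direct identification of the regulator with
the Barnes integral (Proposition \ref{key}) and the reduction of arbitrary classes of
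Gauss type to symbols (Lemma \ref{milnor}).

\section{Paths on Hypergeometric Fibrations}
The base field is $\C$, and $\Q(k)=(2\pi\ii)^k\Q$. We always assume $t\ne0,1$, and put
\[
s:=1-t,\qquad z:=(1-t)^{-1}.
\]
The local monodromy at $t=1$ is denoted by $T_1$. A homology class defined for some
values of $t$ is carried to other values by parallel transport.
A projection $e$ of a rational group ring onto a number field is identified with the
corresponding idempotent, so that the $e$-part of a module $M$ is $M(e)=eM$.

\subsection{Fermat type}\label{Fermat}
Let $n,m\geq2$, and let $X_t\subset\P^1\times\P^1$ be the closure of
\[
(x^n-1)(y^m-1)=s.
\]
It is a smooth curve, whose points at infinity are $P_\ve=(\ve,\infty)$ for
$\ve\in\mu_n$ and $Q_\ve=(\infty,\ve)$ for $\ve\in\mu_m$.
The group $G=\mu_n\times\mu_m$ acts by $\sigma(\ve_1,\ve_2)(x,y)=(\ve_1x,\ve_2y)$.
Let $\chi_{i,j}:\Q[G]\to\C$ send $\sigma(\ve_1,\ve_2)$ to $\ve_1^i\ve_2^j$, and put
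\[
I:=\{(i,j)\mid 0<i<n,\ 0<j<m\},\qquad a_i:=1-\frac in,\qquad b_j:=1-\frac jm,
\]
\[
\Omega_{i,j}:=x^{i-n}y^{j-m}\dlog(x^n-1)\wedge\dlog(y^m-1).
\]
The $2$-form $\Omega_{i,j}$ on $\P^1\times\P^1$ is an eigenform with character
$\chi_{i,j}$. The idempotent
\[
\kappa:=\Bigl(1-\frac1n\sum_{\ve\in\mu_n}\sigma(\ve,1)\Bigr)
\Bigl(1-\frac1m\sum_{\ve\in\mu_m}\sigma(1,\ve)\Bigr)
\]
satisfies $\chi_{i,j}(\kappa)=1$ for $(i,j)\in I$, and kills whatever is fixed by $\mu_n$
or by $\mu_m$. It is the identity on $H_1(X_t,\Q)$, because $X_t/\mu_n$ and $X_t/\mu_m$
are projective lines.

For $|\arg s|<\pi$ we define a path from $P_1$ to $Q_1$ by the principal values
\begin{equation}\label{path}
\ell:\quad (x,y)=\bigl((1+r)^{1/n},\,(1+s/r)^{1/m}\bigr),\qquad 0\leq r\leq\infty.
\end{equation}
For $s<0$ let $\ell_\pm$ be its limits as $\arg s\to\pm\pi$. Put
\[
\gamma:=\kappa\ell\quad(|\arg s|<\pi),\qquad \delta:=\ell_+-\ell_-\quad(s<0).
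\]
Both chains are closed; for $\gamma$, note that $\mu_m$ fixes $P_1$ and $\mu_n$ fixes $Q_1$.
We write $\gamma(\ve_1,\ve_2)$ and $\delta(\ve_1,\ve_2)$ for their images under
$\sigma(\ve_1,\ve_2)$.

These are the cycles of \cite[\S2.2]{A}. Indeed, the parts $r\geq|s|$ of $\ell_\pm$
cancel. Thus $\delta$ comes in from $P_1$ to $(t^{1/n},0)$ along $\arg y=\pi/m$ and
goes back along $\arg y=-\pi/m$, which is how the vanishing cycle $\delta(1,1)$ is
described there. For small $|s|$, one positive turn around $s=0$ carries $\ell_-$ to
$\ell_+$, so that
\begin{equation}\label{T1}
(T_1-1)\ell=\delta,\qquad (T_1-1)\gamma(\ve_1,\ve_2)=\delta(\ve_1,\ve_2).
\end{equation}
By adjunction, the forms $\omega_{i,j}=(nm)^{-1}x^{i-n}y^{j-m}\dlog(x^n-1)$,
$(i,j)\in I$, are a basis of the holomorphic $1$-forms on $X_t$. The substitution
$u=1/(1+r)$ gives
\begin{align*}
\int_{\gamma(\ve_1,\ve_2)}\omega_{i,j}
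&=\frac{\ve_1^i\ve_2^j}{nm}\int_0^1u^{a_i-1}(1-u)^{b_j-1}(1-tu)^{-b_j}du\\
&=\frac{\ve_1^i\ve_2^j}{nm}B(a_i,b_j)\,{}_2F_1\left({a_i,b_j\atop a_i+b_j};t\right).
\end{align*}
These periods determine a rational homology class, and together with \eqref{T1} they
are the definition of $\gamma(\ve_1,\ve_2)$ in \cite{A}.

\subsection{Gauss type}\label{Gauss}
Let $0<\alpha,\beta<N$ be integers with $\gcd(N,\alpha,\beta)=1$, and let $C_t$ be the
smooth projective model of
\[
v^N=u^\alpha(1-u)^\beta(1-tu)^{N-\beta}.
\]
The group $\mu_N$ acts on $v$. Its generator is $\sigma(u,v)=(u,\zeta v)$, where
$\zeta=e^{2\pi\ii/N}$, and its characters are $\chi_k(\sigma)=\zeta^k$.
Fix a projection $e:\Q[\mu_N]\to E$ onto a number field. Let $d$ be the order of the
kernel of $\mu_N\to E^\times$, and assume $\alpha d/N,\,\beta d/N\notin\Z$.
Then $\chi_k(e)=1$ exactly for $k$ in
\[
I_e:=\{0<k<N\mid \gcd(k,N)=d\},
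\]
and for these $k$ the fractional parts $\alpha_k:=\{\alpha k/N\}$ and
$\beta_k:=\{\beta k/N\}$ are nonzero. For $|t|<1$ let $\tau_0$ be the path
\[
v=u^{\alpha/N}(1-u)^{\beta/N}(1-tu)^{1-\beta/N},\qquad 0\leq u\leq1,
\]
with principal values, and put
\[
\tau_1:=(1-T_1)\tau_0,\qquad
\gamma_0:=e(1-\sigma)\tau_0,\qquad \gamma_1:=e(1-\sigma)\tau_1.
\]
For $k\in I_e$ let
\[
\omega'_k:=\frac{v^k\,du}
{u^{1+\lfloor\alpha k/N\rfloor}(1-u)^{1+\lfloor\beta k/N\rfloor}
(1-tu)^{k-\lfloor\beta k/N\rfloor}}.
\]
Along $\tau_0$ this is $u^{\alpha_k-1}(1-u)^{\beta_k-1}(1-tu)^{-\beta_k}du$.

Take $n=m=N$ in \S\ref{Fermat}. On $X_t$ the function $u=x^{-N}$ satisfies
$1-tu=(1-u)y^N$. Hence there is a covering
\[
\rho:X_t\longrightarrow C_t,\qquad u=x^{-N},\quad v=x^{-\alpha}(1-x^{-N})y^{N-\beta}.
\]
It is equivariant for the homomorphism $h:G\to\mu_N$,
$(\ve_1,\ve_2)\mapsto\ve_1^{-\alpha}\ve_2^{-\beta}$, which is onto since
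$\gcd(N,\alpha,\beta)=1$.

\begin{lem}\label{cover}
For $k\in I_e$ put $(i_k,j_k):=(N-N\alpha_k,\,N-N\beta_k)\in I$, so that
$(a_{i_k},b_{j_k})=(\alpha_k,\beta_k)$. Then
\[
\chi_k\circ h=\chi_{i_k,j_k},\qquad h(\kappa)e=e,\qquad
\rho^*\Bigl(\omega'_k\wedge\frac{dt}{t-1}\Bigr)=-\Omega_{i_k,j_k}.
\]
If $\theta\in\Q[G]$ satisfies $h(\theta)=e(1-\sigma)$, then
$\gamma_0=-\rho_*(\theta\gamma)$ and $\gamma_1=\rho_*(\theta\delta)$.
In particular $\gamma_0$ and $\gamma_1$ are closed.
\end{lem}
\begin{proof}
The first equality holds because $(i_k,j_k)\equiv(-\alpha k,-\beta k)$ mod $N$. It gives
$\chi_k(h(\kappa))=1$ for $k\in I_e$, which is the second. The third follows from
\[
\rho^*\omega'_k=-x^{-N\alpha_k}y^{-N\beta_k}\dlog(x^N-1),\qquad
\frac{dt}{t-1}=\dlog(x^N-1)+\dlog(y^N-1).
\]
Finally $u=1/(1+r)$ on $\ell$, and substitution in $v$ shows $\rho_*\ell=-\tau_0$.
Then $\rho_*\delta=\tau_1$ by \eqref{T1}, and the last assertion follows.
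\end{proof}

\section{Regulators for the Fermat type}
\subsection{A Barnes integral}
Let $0<a,b<1$ and $0<c<\min(a,b)$. Put
\[
K(w):=\frac{B(w,a-w)B(w,b-w)}{w}
=\frac{\Gamma(w)^2\Gamma(a-w)\Gamma(b-w)}{w\,\Gamma(a)\Gamma(b)}.
\]
By the reflection formula and Stirling's formula,
\[
B(w,a-w)=\frac{\pi}{\Gamma(a)\sin\pi(a-w)}\cdot\frac{\Gamma(w)}{\Gamma(w+1-a)}
=O(e^{-\pi|\mathrm{Im}\,w|})
\]
for $\mathrm{Re}\,w\geq0$, uniformly at a fixed distance from the poles. The symmetry
$w\mapsto a-w$ gives the same bound for $\mathrm{Re}\,w\leq0$. Therefore
\[
\Phi_{a,b}(s):=\frac1{2\pi\ii}\int_{\mathrm{Re}\,w=c}K(w)s^{-w}dw
\]
is holomorphic for $|\arg s|<2\pi$, and the line of integration can be moved off to the
right if $|s|>1$ and to the left if $|s|<1$. For $s<0$ we put
\begin{align}
\Psi_{a,b}(s)&:=\frac{\Phi_{a,b}(|s|e^{\pi\ii})-\Phi_{a,b}(|s|e^{-\pi\ii})}{2\pi\ii}
\label{jump}\\
&\phantom{:}=-\frac1{2\pi\ii}\int_{\mathrm{Re}\,w=c}
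\frac{\Gamma(1+w)\Gamma(a-w)\Gamma(b-w)}{\Gamma(1-w)\Gamma(a)\Gamma(b)}\,
(-s)^{-w}\frac{dw}{w^2}.\label{jump2}
\end{align}
The second line comes from $e^{-\pi\ii w}-e^{\pi\ii w}=-2\pi\ii/(\Gamma(w)\Gamma(1-w))$.

\begin{lem}\label{conv}
Put $L_a(r):=\int_r^\infty(1+q)^{-a}\,dq/q$. Then for $|\arg s|\leq\pi$
\[
\int_0^\infty L_a(r)\,(1+s/r)^{-b}\,\frac{dr}r=\Phi_{a,b}(s).
\]
\end{lem}
\begin{proof}
Let $|\arg s|<\pi$. Euler's integral $\int_0^\infty(1+q)^{-a}q^{w-1}dq=B(w,a-w)$ and its
Mellin inverse \cite[\S14.51]{WW} give
\[
\int_0^\infty L_a(r)\,r^w\frac{dr}r=\frac{B(w,a-w)}w\qquad(\mathrm{Re}\,w=c),
\]
\[
(1+s/r)^{-b}=\frac1{2\pi\ii}\int_{\mathrm{Re}\,w=c}B(w,b-w)\,s^{-w}r^w\,dw.
\]
Insert the second formula and integrate in $r$ by the first; the double integral
converges absolutely. The case $\arg s=\pm\pi$ follows by dominated convergence, since
$|1+s/r|\geq|1-|s|/r|$ and $b<1$.
\end{proof}

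\begin{lem}\label{res}
Put
\[
B_{a,b}:=\frac{\Gamma(a)\Gamma(b-a)}{\Gamma(b)},\qquad
C_{a,b}:=\frac{\sin\pi a}{\pi}B_{a,b},\qquad \psi:=\frac{\Gamma'}{\Gamma}.
\]
Then
\begin{align}
\Psi_{a,b}(s)&=\log(-s)+\psi(a)+\psi(b)-2\psi(1)+H_{a,b}(s),\label{res1}\\
\Phi_{a,b}(s)&=a^{-1}B_{a,b}z^aF_{a,b}(z)+b^{-1}B_{b,a}z^bF_{b,a}(z),\label{res2}\\
-\Psi_{a,b}(s)&=a^{-1}C_{a,b}(-z)^aF_{a,b}(z)+b^{-1}C_{b,a}(-z)^bF_{b,a}(z).\label{res3}
\end{align}
The first formula holds for $|s|<1$ and the other two for $|s|>1$, and all three persist
under analytic continuation. If $a=b$, the right hand sides of \eqref{res2} and
\eqref{res3} stand for their limits as $b\to a$.
\end{lem}
\begin{proof}
Move the line in \eqref{jump2} to the left. The integrand has residue
$2\psi(1)-\psi(a)-\psi(b)-\log(-s)$ at the double pole $w=0$, and residue
$-(a)_k(b)_ks^k/(k\cdot k!^2)$ at $w=-k$, $k\geq1$. This is \eqref{res1}.

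Let $a\ne b$ and move the line in $\Phi_{a,b}$ to the right. The pole $w=a+k$ contributes
\[
\frac{(-1)^k}{k!}\,\frac{\Gamma(a+k)^2\Gamma(b-a-k)}{\Gamma(a)\Gamma(b)}\,
\frac{z^{a+k}}{a+k}
=B_{a,b}\frac{(a)_k^2}{(1+a-b)_k\,k!}\,\frac{z^{a+k}}{a+k},
\]
and symmetrically for $w=b+k$. This is \eqref{res2}, and inserting it in \eqref{jump} gives
\eqref{res3}. The case $a=b$ follows since the integrals are continuous in $b$.
\end{proof}
We keep these conventions on continuation and on equal parameters in all the theorems
below. Equating \eqref{res1} and \eqref{res3} recovers Zudilin's identity
\cite[Lemma 3.5]{A}.

\subsection{The regulator along the path}
For a smooth projective curve $C$, the regulator is a pairing
\[
H^2_\cM(C,\Q(2))\times H_1(C,\Q)\longrightarrow\C/\Q(2),\qquad
(\xi,\lambda)\longmapsto\langle\reg(\xi)\mid\lambda\rangle .
\]
It is functorial in $C$, and depends only on the image of $\xi$ in $K_2(\C(C))\ot\Q$.
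If $\xi=\{f,g\}$ and $\lambda$ is a loop based at $O$ which avoids the zeros and poles
of $f$ and $g$, then Beilinson's formula \cite[Lemma 1.3.1]{Be} reads
\begin{equation}\label{beil}
\langle\reg(\xi)\mid\lambda\rangle
=\int_\lambda\log f\,\dlog g-\log g(O)\int_\lambda\dlog f,
\end{equation}
with the sign normalized as in \cite{A}. We use it in the following form. Cut $\lambda$
into arcs and choose any continuous branch of $\log f$ on each. Then \eqref{beil} is the
sum of the integrals of $\log f\,\dlog g$ over the arcs, plus the sum over the junctions
of $\log g$ times the jump of $\log f$. Indeed, this total does not change modulo $\Z(2)$
when the branch on one arc is changed.

Let $\nu_1\in\mu_n$ and $\nu_2\in\mu_m$ be different from $1$, and put
\[
f:=\frac{x-1}{x-\nu_1},\qquad g:=\frac{y-1}{y-\nu_2},\qquad
\xi=\xi(\nu_1,\nu_2):=\{f,g\}.
\]
On $X_t$ the zeros and poles of $f$ lie among the $P_\ve$, where $g=1$, and those of $g$
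lie among the $Q_\ve$, where $f=1$. So $\xi$ has trivial tame symbols and defines an
element of $H^2_\cM(X_t,\Q(2))$. From $(x^n-1)/(x-\nu)=\sum_{i=1}^n\nu^{-i}x^{i-1}$ for
$\nu\in\mu_n$ we get
\begin{equation}\label{dlogf}
\dlog f=\sum_{i=1}^{n-1}\frac{1-\nu_1^{-i}}n\,x^{i-n}\dlog(x^n-1),
\end{equation}
and likewise for $g$. Thus, on $\P^1\times\P^1$,
\begin{equation}\label{cij}
\dlog\xi=\sum_{(i,j)\in I}c_{i,j}\Omega_{i,j},\qquad
c_{i,j}:=\frac{(1-\nu_1^{-i})(1-\nu_2^{-j})}{nm}.
\end{equation}

\begin{prop}\label{key}
For every $\theta\in\Q[G]$ we have, modulo $\Q(2)$,
\begin{align*}
\langle\reg(\xi)\mid\theta\gamma\rangle
&=\sum_{(i,j)\in I}c_{i,j}\chi_{i,j}(\theta)\,\Phi_{a_i,b_j}(s)&&(|\arg s|<\pi),\\
\langle\reg(\xi)\mid\theta\delta\rangle
&=2\pi\ii\sum_{(i,j)\in I}c_{i,j}\chi_{i,j}(\theta)\,\Psi_{a_i,b_j}(s)&&(s<0).
\end{align*}
Both identities persist under analytic continuation in $t$.
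\end{prop}
\begin{proof}
Call the $G$-translates of $\ell$ (of $\ell_\pm$, if $s<0$) edges. On each edge take the
branch of $\log f$ which vanishes at $x=\infty$. On the translate by
$\sigma(\ve_1,\ve_2)$, formula \eqref{dlogf} gives
\begin{align}
\log f&=-\sum_{i=1}^{n-1}\frac{(1-\nu_1^{-i})\ve_1^i}n\,L_{a_i}(r),\label{logf}\\
\dlog g&=-\sum_{j=1}^{m-1}\frac{(1-\nu_2^{-j})\ve_2^j}m\,(1+s/r)^{-b_j}\frac{dr}r.\notag
\end{align}
By Lemma \ref{conv}, the integral of $\log f\,\dlog g$ over this edge is
\[
\sum_{(i,j)\in I}c_{i,j}\ve_1^i\ve_2^j\,\Phi_{a_i,b_j}(s),
\]
where $\arg s=\pm\pi$ in the case of $\ell_\pm$.

The cycles $\theta\gamma$ and $\theta\delta$ are rational combinations of loops made of
edges. So it remains to see that the regulator on such a loop is the sum of the
integrals over its edges. Let the loop bypass each vertex along a circular arc of radius
$\eta$ in a local coordinate, continuing on that arc the branch of $\log f$ from the
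incoming edge. At a vertex $Q_\ve$ the two edges carry the same holomorphic branch, which
vanishes at $Q_\ve$. Hence there is no jump, and $\log f\,\dlog g$ is holomorphic.
At a vertex $P_\ve$ the form $\dlog g$ is holomorphic, we may take $\log g=O(\eta)$, and
both $\log f$ and its jump are $O(|\log\eta|)$. The arcs and the jumps therefore
contribute $O(\eta|\log\eta|)$. The value of \eqref{beil} in $\C/\Z(2)$ does not depend
on $\eta$, and letting $\eta\to0$ proves the two formulas.

For the last assertion, represent a homology class by loops which also avoid the
ramification points of $x:X_t\to\P^1$, and keep their projections to the $x$-line fixed
as $t$ varies. Then \eqref{beil} is locally a holomorphic function of $t$. Two holomorphic
functions which agree modulo the countable group $\Q(2)$ on an interval differ by a
constant in $\Q(2)$.
\end{proof}

\subsection{Main Theorems}\label{main-F}
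Let $\xi=\xi(\nu_1,\nu_2)$ and $c_{i,j}$ be as in \eqref{cij}, and let
$(\ve_1,\ve_2)\in\mu_n\times\mu_m$.

\begin{thm}[{\cite[Theorem 3.2]{A}}]\label{thm1}
For $0<|1-t|<1$ we have, modulo $\Q(1)$,
\[
\frac1{2\pi\ii}\langle\reg(\xi)\mid\delta(\ve_1,\ve_2)\rangle
=C_0+C_1\log(1-t)+\sum_{(i,j)\in I}c_{i,j}\ve_1^i\ve_2^j\,H_{a_i,b_j}(1-t).
\]
Here, with $M:=nm(1-\nu_1)(1-\nu_2)$,
\[
(C_0,C_1)=\begin{cases}
(-\log M,\ 1)&(\ve_1,\ve_2)=(1,1),\ (\nu_1,\nu_2),\\
(\log M,\ -1)&(\ve_1,\ve_2)=(1,\nu_2),\ (\nu_1,1),\\
(\log g(\ve_2),\ 0)&\ve_1=1,\ \ve_2\ne1,\nu_2,\\
(-\log g(\ve_2),\ 0)&\ve_1=\nu_1,\ \ve_2\ne1,\nu_2,\\
(\log f(\ve_1),\ 0)&\ve_2=1,\ \ve_1\ne1,\nu_1,\\
(-\log f(\ve_1),\ 0)&\ve_2=\nu_2,\ \ve_1\ne1,\nu_1,\\
(0,\ 0)&\text{otherwise.}
\end{cases}
\]
\end{thm}
\begin{proof}
Proposition \ref{key} and \eqref{res1} give the formula, with $\log(-s)$ in place of
$\log(1-t)$ and with
\[
C_1=\sum_{(i,j)\in I}c_{i,j}\ve_1^i\ve_2^j,\qquad
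C_0=\sum_{(i,j)\in I}c_{i,j}\ve_1^i\ve_2^j\bigl(\psi(a_i)+\psi(b_j)-2\psi(1)\bigr).
\]
We evaluate these finite sums. Since $\psi(a)-\psi(1)=\int_0^1(1-u^{a-1})\,du/(1-u)$,
\[
-L_a(r)=-\int_0^{1/(1+r)}\frac{u^{a-1}du}{1-u}=\log r+\psi(a)-\psi(1)+o(1)\qquad(r\to0).
\]
Write $f\sim f^*\cdot(x^n-1)^{k_1}$ as $x\to\ve_1$, with $f^*\in\C^\times$.
Letting $r\to0$ in \eqref{logf}, we find
\[
\sum_i\frac{(1-\nu_1^{-i})\ve_1^i}n=k_1,\qquad
\sum_i\frac{(1-\nu_1^{-i})\ve_1^i}n\bigl(\psi(a_i)-\psi(1)\bigr)\equiv\log f^*
\mod\Z(1).
\]
The same holds for $g\sim g^*\cdot(y^m-1)^{k_2}$ at $y=\ve_2$. Hence
\[
C_1=k_1k_2,\qquad C_0\equiv k_2\log f^*+k_1\log g^*.
\]
If $\ve_1=1$ then $k_1=1$, and if $\ve_1=\nu_1$ then $k_1=-1$; in both cases $f^*$ is
$(n(1-\nu_1))^{-k_1}$ times a root of unity. Otherwise $k_1=0$ and $f^*=f(\ve_1)$.
Together with the analogous values for $g$ this gives the table.
As $C_1\in\Z$, we may replace $\log(-s)$ by $\log(1-t)$.
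\end{proof}

\begin{thm}[{\cite[Theorem 3.4]{A}}]\label{thm2}
For $t>1$, and elsewhere by continuation, we have modulo $\Q(1)$
\begin{multline*}
\frac1{2\pi\ii}\langle\reg(\xi)\mid\delta(\ve_1,\ve_2)\rangle
=-\sum_{(i,j)\in I}c_{i,j}\ve_1^i\ve_2^j\\
\times\bigl(a_i^{-1}C_{a_i,b_j}(-z)^{a_i}F_{a_i,b_j}(z)
+b_j^{-1}C_{b_j,a_i}(-z)^{b_j}F_{b_j,a_i}(z)\bigr).
\end{multline*}
\end{thm}
\begin{proof}
Combine Proposition \ref{key} with \eqref{res3}.
\end{proof}

\begin{thm}[{\cite[Theorem 3.6]{A}}]\label{thm3}
Let $e:\Q[G]\to E$ be a projection onto a number field which factors through neither
$\Q[\mu_n]$ nor $\Q[\mu_m]$, and let $I_e\subset I$ be the set of $(i,j)$ with
$\chi_{i,j}(e)=1$. For $|\arg(1-t)|<\pi$, and in particular for $|t|<1$, we have
modulo $\Q(2)$
\begin{multline*}
\langle\reg(\xi)(e)\mid\gamma(\ve_1,\ve_2)(e)\rangle
=\sum_{(i,j)\in I_e}c_{i,j}\ve_1^i\ve_2^j\\
\times\bigl(a_i^{-1}B_{a_i,b_j}z^{a_i}F_{a_i,b_j}(z)
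+b_j^{-1}B_{b_j,a_i}z^{b_j}F_{b_j,a_i}(z)\bigr).
\end{multline*}
\end{thm}
\begin{proof}
The left hand side is $\langle\reg(\xi)\mid\theta\gamma\rangle$ with
$\theta=e\,\sigma(\ve_1,\ve_2)$. Combine Proposition \ref{key} with \eqref{res2}.
\end{proof}

\begin{rem}\label{rem-F}
The statement of \cite[Theorem 3.6]{A} has a minus sign in front of the sum. This is a
misprint: the formula reached in the proof given there has the plus sign, as above.
\end{rem}

\section{Regulators for the Gauss type}
\subsection{Elements of $K_2(\C(x,y))$}
The classes to be treated here are not given as symbols. The next lemma shows that they
become combinations of the $\xi(\nu_1,\nu_2)$ on the covering. We use Milnor's theorem
\cite[Theorem 2.3]{Mi}: for a field $F$, an element of $K_2(F(T))$ whose tame symbols
are trivial at all closed points of the affine line over $F$ comes from $K_2(F)$.

\begin{lem}\label{milnor}
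Let $\Xi\in K_2(\C(x,y))\ot\Q$ have trivial tame symbol along every irreducible curve in
$\P^1\times\P^1$ other than the lines $x=\ve$ $(\ve\in\mu_n)$ and $y=\ve$ $(\ve\in\mu_m)$.
Then $\kappa\Xi$ is a $\Q$-linear combination of the symbols $\xi(\nu_1,\nu_2)$.
\end{lem}
\begin{proof}
Take $F=\C(x)$ and $T=1/(y-1)$. On this affine line the tame symbols of $\Xi$ are trivial
except at the points $y=\nu\in\mu_m\setminus\{1\}$, and the divisor of
$g_\nu=(y-1)/(y-\nu)$ consists of a simple pole at $y=\nu$. By Milnor's theorem,
\[
\Xi=\Xi_0+\sum_\nu\{\phi_\nu,g_\nu\},\qquad
\Xi_0\in K_2(\C(x))\ot\Q,\quad\phi_\nu\in\C(x)^\times\ot\Q.
\]
For $p\in\P^1\setminus\mu_n$, the tame symbol along the line $x=p$ is a constant times
$\prod_\nu g_\nu^{\pm\ord_p\phi_\nu}$. It is trivial, so $\ord_p\phi_\nu=0$ for all $\nu$.
Thus each $\phi_\nu$ is a constant times a product of rational powers of the functions
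$(x-1)/(x-\nu_1)$. It follows that
\[
\Xi=\Xi_0+\Xi_1+\sum q_{\nu_1,\nu_2}\,\xi(\nu_1,\nu_2),\qquad
\Xi_1\in K_2(\C(y))\ot\Q,\quad q_{\nu_1,\nu_2}\in\Q.
\]
Now $\kappa$ kills $\Xi_0$ and $\Xi_1$, which are fixed by $\mu_m$ and by $\mu_n$
respectively. It fixes $\xi(\nu_1,\nu_2)=\{f,g\}$, because
$\prod_{\ve\in\mu_n}f(\ve x)=\prod_{\ve\in\mu_m}g(\ve y)=1$.
\end{proof}

\subsection{Main Theorem}\label{main-G}
We return to the notation of \S\ref{Gauss}. Let $\cC\to\P^1$ be the fibration of Gauss
type, that is, a smooth projective surface with $\mu_N$-action whose fiber over
$t\ne0,1,\infty$ is $C_t$. Let $Y$ be the fiber over $t=1$.

\begin{thm}[{\cite[Theorem 4.6 and Conjecture 4.7]{A}}]\label{thm4}
Let $\xi$ be any element of $H^2_\cM(\cC\setminus Y,\Q(2))(e)$. Then there are
$\lambda_k\in\C$ such that
\begin{equation}\label{lambda}
\dlog\xi=\sum_{k\in I_e}\lambda_k\,\omega'_k\wedge\frac{dt}{t-1}.
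\end{equation}
Modulo $\Q(1)$ we have
\begin{align*}
&\frac1{2\pi\ii}\langle\reg(\xi)\mid\gamma_1\rangle\\
&=\sum_{k\in I_e}(1-\zeta^k)\lambda_k
\bigl[2\psi(1)-\psi(\alpha_k)-\psi(\beta_k)-\log(1-t)-H_{\alpha_k,\beta_k}(1-t)\bigr]\\
&=\sum_{k\in I_e}(1-\zeta^k)\lambda_k
\bigl[\alpha_k^{-1}C_{\alpha_k,\beta_k}(-z)^{\alpha_k}F_{\alpha_k,\beta_k}(z)
+\beta_k^{-1}C_{\beta_k,\alpha_k}(-z)^{\beta_k}F_{\beta_k,\alpha_k}(z)\bigr],
\end{align*}
and modulo $\Q(2)$ we have
\[
\langle\reg(\xi)\mid\gamma_0\rangle
=\sum_{k\in I_e}(1-\zeta^k)\lambda_k
\bigl[\alpha_k^{-1}B_{\alpha_k,\beta_k}z^{\alpha_k}F_{\alpha_k,\beta_k}(z)
+\beta_k^{-1}B_{\beta_k,\alpha_k}z^{\beta_k}F_{\beta_k,\alpha_k}(z)\bigr].
\]
The case $\alpha=\beta$ is allowed.
\end{thm}
\begin{proof}
With $t=1-(x^N-1)(y^N-1)$, the formulas for $\rho$ define a dominant rational map
$\P^1\times\P^1\dashrightarrow\cC$. Put $\Xi:=\rho^*\xi$. Since $\cC$ is projective,
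$\rho$ is defined at the generic point of every irreducible curve. It sends that point
into $\cC\setminus Y$ unless $t=1$ on the curve, that is, unless the curve is one of the
lines in Lemma \ref{milnor}. So $\Xi$ satisfies the hypothesis of that lemma.
Moreover $\kappa\Xi=\Xi$, because $h(\kappa)e=e$. Hence
\begin{equation}\label{Xi}
\Xi=\sum q_{\nu_1,\nu_2}\,\xi(\nu_1,\nu_2),\qquad q_{\nu_1,\nu_2}\in\Q,
\end{equation}
and by \eqref{cij} we can write $\dlog\Xi=\sum_{(i,j)\in I}c'_{i,j}\Omega_{i,j}$.
As $\Xi$ is pulled back from the $e$-part, only the characters
$\chi_k\circ h=\chi_{i_k,j_k}$, $k\in I_e$, occur in this sum; they are distinct because
$h$ is onto. By Lemma \ref{cover} this proves \eqref{lambda}, with
$\lambda_k=-c'_{i_k,j_k}$.

We may restrict \eqref{Xi} to the generic point of any $X_t$, since $K_2$ of a local ring
of a smooth variety injects into $K_2$ of its fraction field
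\cite[\S7, Theorem 5.11]{Qu}. By linearity, Proposition \ref{key} then holds for $\Xi$,
with $c'_{i,j}$ in place of $c_{i,j}$. Choose $\theta\in\Q[G]$ with
$h(\theta)=e(1-\sigma)$, so that $\chi_{i_k,j_k}(\theta)=1-\zeta^k$.
Lemma \ref{cover} gives
\begin{align*}
\langle\reg(\xi)\mid\gamma_0\rangle&=-\langle\reg(\Xi)\mid\theta\gamma\rangle
=\sum_{k\in I_e}(1-\zeta^k)\lambda_k\,\Phi_{\alpha_k,\beta_k}(s),\\
\langle\reg(\xi)\mid\gamma_1\rangle&=\langle\reg(\Xi)\mid\theta\delta\rangle
=-2\pi\ii\sum_{k\in I_e}(1-\zeta^k)\lambda_k\,\Psi_{\alpha_k,\beta_k}(s).
\end{align*}
Now apply Lemma \ref{res}. We may again replace $\log(-s)$ by $\log(1-t)$, because its
coefficient $\sum c'_{i,j}\chi_{i,j}(\theta)$ is a rational combination of the integers
$C_1$ of Theorem \ref{thm1}.
\end{proof}

\begin{rem}\label{rem-G}
The right hand sides in Theorem \ref{thm4} are those of \cite[Theorem 4.6]{A}, where
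$(\alpha,\beta,k)$ is written $(a,b,n)$. The notation there has to be read as follows.
\begin{itemize}
\item The form integrated in the proof of \cite[Lemma 2.6]{A} is our $\omega'_k$.
In the labeling of \cite[Lemma 2.5]{A} it is $\omega_{N-k}$, not $\omega_k$.
\item With the sign fixed by \eqref{beil}, the product in \eqref{lambda} must be taken in
the order shown, as it is in \cite[\S5.1]{A}. The opposite order changes the sign of
every $\lambda_k$.
\item The factor $e$ in $\gamma_0$ and $\gamma_1$ is not written in \cite{A}. It does not
affect the pairing with a class in the $e$-part, and it ensures that $\gamma_0$ is closed
when $\alpha$ or $\beta$ is not prime to $N$.
\end{itemize}
\end{rem}

\begin{thebibliography}{WW}
\bibitem[A1]{A} M. Asakura, {\it Regulators of $K_2$ of hypergeometric fibrations},
Res. Number Theory {\bf 4} (2018), article 22; arXiv:1703.10362.
\bibitem[A2]{A-p} M. Asakura, {\it New $p$-adic hypergeometric functions and syntomic
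regulators}, J. Th\'eor. Nombres Bordeaux {\bf 35} (2023), 393--451.
\bibitem[A3]{A-Ross} M. Asakura, {\it A generalization of the Ross symbols in higher
$K$-groups and hypergeometric functions I}, arXiv:2003.10652.
\bibitem[B]{Be} A. A. Beilinson, {\it Higher regulators and values of $L$-functions},
J. Soviet Math. {\bf 30} (1985), 2036--2070.
\bibitem[GK]{GK} V. Golyshev and M. Kerr, {\it The arithmetic of Calabi--Yau motives and
mobile higher regulators}, arXiv:2409.19549.
\bibitem[M]{Mi} J. Milnor, {\it Algebraic $K$-theory and quadratic forms},
Invent. Math. {\bf 9} (1970), 318--344.
\bibitem[O]{Otsubo} N. Otsubo, {\it On the regulator of Fermat motives and generalized
hypergeometric functions}, J. Reine Angew. Math. {\bf 660} (2011), 27--82.
\bibitem[Q]{Qu} D. Quillen, {\it Higher algebraic $K$-theory I},
Lecture Notes in Math. {\bf 341}, Springer, 1973, 85--147.
\bibitem[R]{Ross} R. Ross, {\it $K_2$ of Fermat curves with divisorial support at
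infinity}, Compositio Math. {\bf 91} (1994), 223--240.
\bibitem[WW]{WW} E. T. Whittaker and G. N. Watson, {\it A Course of Modern Analysis},
4th ed., Cambridge University Press, 1927.
\end{thebibliography}
\end{document}
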